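# Jack–Hermite intertwiners and Liouville integrability of the confined Calogero models of types $F_4$ and $H_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the classical reflection groups, Kakei's intertwining operator carries a complete family of commuting operators to the integrals of the Calogero model with harmonic confinement, and carries Jack polynomials to multivariable Hermite or Laguerre polynomials. We extend this result, on invariant polynomials, to the exceptional groups $F_4$ and $H_4$. In particular, the confined and the angular Calogero–Moser systems of these types are Liouville integrable for all couplings. The missing integrals are obtained by identifying the projective null cone modulo $W$ with a quotient of an abelian surface. We also prove that the joint spectrum is simple for all nonnegative couplings outside an explicit exceptional set.

## 1. Introduction

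### 1.1 Notation

Let $W\subset O(n)$ be a finite reflection group with positive roots $R_+$, and let $V=\mathbb C^n$. Let $k$ be a $W$-invariant complex function on the roots. Put

$$q=\sum x_i^2,\qquad \mathsf E=\sum x_i\partial_i,\qquad \gamma=\sum_{\alpha\in R_+}k_\alpha,\qquad \delta=\prod_{\alpha\in R_+}(\alpha,x)^{k_\alpha},$$

$$D_i=\partial_i+\sum_{\alpha\in R_+}\frac{k_\alpha\alpha_i}{(\alpha,x)}(1-s_\alpha),\qquad \Delta_k=\sum D_i^2,\qquad M_{ij}=x_iD_j-x_jD_i .$$

The $x_i$, the $D_i$ and $W$ generate the rational Cherednik algebra $\mathbf H$. An invariant differential-reflection operator $A$ acts on invariant functions as a differential operator $\operatorname{Res}A$. The Calogero–Moser operator and the confined Hamiltonian are

$$\mathsf L=\delta\,(\operatorname{Res}\Delta_k)\,\delta^{-1}=\sum\partial_i^2-\sum_{\alpha\in R_+}\frac{k_\alpha(k_\alpha-1)(\alpha,\alpha)}{(\alpha,x)^2},\qquad \mathsf H=\tfrac12(q-\mathsf L).$$

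The formulas $\rho(x_i)=(2x_i-D_i)/\sqrt2$, $\rho(D_i)=D_i/\sqrt2$, $\rho(w)=w$ define an automorphism of $\mathbf H$. The intertwiner is the bijection $\sigma(g)=\rho(g)\cdot1$ of $\mathbb C[V]$. Since $\rho$ preserves the annihilator of $1$,

$$\sigma A=\rho(A)\,\sigma\qquad(A\in\mathbf H).\tag{1}$$

### 1.2 Previously known results

Kakei [K, Theorems 2.4 and 2.9, Propositions 2.6 and 2.11] treats types $A$ and $B$, and hence $D$. His result has two ingredients: the intertwiner, and a family of $n$ independent commuting operators that it carries to a family containing $\mathsf H$. The second ingredient singles out the Jack polynomials and their images. Related results are due to Baker–Forrester [BF] and van Diejen [vD]. Feigin–Hallnäs–Veselov [FHV] extended the type $A$ correspondence to quasi-invariants.

The intertwiner and its unitarity are known for every $W$, by work of Dunkl [D] and Rösler [R]. Without a commuting family, however, the resulting Hermite polynomials depend on an arbitrary choice of basis.

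Khastgir–Pocklington–Sasaki [KPS] prove Liouville integrability for all root systems without confinement, but only for the classical ones with confinement. For $F_4$ and $H_4$, exact solvability and a second-order integral are known [BLT, GT], as is a noncommutative algebra of integrals [FH]. Berest and Chalykh [BC] write of the Liouville integrability of $\mathsf H$: "For the exceptional groups this does not seem to be known." Feigin and Hakobyan [FH] state the corresponding problem for the angular Hamiltonian as open. I know of no later solution for $F_4$ or $H_4$.

### 1.3 The new result

For $n=4$ put $\Omega=(\mathsf E+1)^2-q\mathsf L$. Up to normalization, this is the angular Calogero–Moser Hamiltonian on $S^3$. For $F_4$, denote the two couplings by $k_+$ and $k_-$.

**Theorem.** *Let $W$ be of type $F_4$ or $H_4$, and let $(d_1,d_2)=(6,6)$ or $(6,12)$ respectively. For every complex $k$ there are differential operators $I_1,I_2$ of orders $d_1,d_2$ with the following properties. Each has the form $\delta(\operatorname{Res}A)\delta^{-1}$, where $A$ is a $W$-invariant polynomial in the $M_{ij}$.*

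**(a)** *$I_1$ and $I_2$ commute with each other, with $q$ and with $\mathsf L$. Each of the quadruples*

$$\mathcal J=(\mathsf E+2,\ \Omega,\ I_1,\ I_2),\qquad \mathcal H=(\mathsf H,\ \Omega,\ I_1,\ I_2)$$

*is commutative and has algebraically independent principal symbols. Thus $\mathsf H$ on $\mathbb R^4$ and $\Omega$ on $S^3$ are Liouville integrable.*

**(b)** *Put $\phi=\delta e^{-q/2}$. On $\mathbb C[V]^W$ we have, entry by entry,*

$$\sigma\circ(\delta^{-1}\mathcal J\delta)=(\phi^{-1}\mathcal H\phi)\circ\sigma .$$

*If $k\ge0$, then $\mathbb C[V]^W$ has a basis of joint eigenfunctions of $\delta^{-1}\mathcal J\delta$ whose images under $\sigma$ are orthogonal for the weight $|\delta|^2e^{-q}$ on $\mathbb R^4$.*

**(c)** *Let $k\geq 0$, and suppose that none of the following numbers lies in $\frac12+\mathbb Z$:*

- *for $H_4$: $\ 4k,\ 5k,\ 6k$;*
- *for $F_4$: $\ j(k_++k_-)$ for $j=1,2,3$, $\ k_++3k_-$, $\ 3k_++k_-$.*

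*Then the joint spectrum on $\mathbb C[V]^W$ is simple.*

Part (c) covers all nonnegative integer couplings, which is the setting of [K]. It determines the two bases in (b) up to scalars. They play the roles of the Jack and Hermite polynomials for $F_4$ and $H_4$.

**Corollary.** *$\mathsf H$ is Liouville integrable for every $k$ whenever $W$ is a product of groups of types $A$ (in its permutation representation), $B$, $D$, $I_2(p)$, $H_3$, $F_4$ and $H_4$.*

Types $E_6,E_7,E_8$ are not settled here. The theorem concerns invariant polynomials; I do not construct analogues of the individual nonsymmetric Cherednik operators.

The main external input is the theorem of Etingof–Felder–Ma–Veselov [EFMV], stated in §4. Dunkl operators on manifolds come from [E], and the use of local exponents to describe the operators of [EFMV] appears in rank one in [ACL].

## 2. Two local lemmas

Let $(t,y)$ be local coordinates, where $y$ stands for several variables, and let $\mathcal O$ be the ring of holomorphic germs. A differential operator $P$ with coefficients in $\mathcal O[t^{-1}]$ **admits the exponent** $e$ if $P(t^e\mathcal O)\subset t^e\mathcal O$. This depends only on the divisor $t=0$.

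Expand $P=\sum_{a,\beta}t^a\,c_{a\beta}(t\partial_t,y)\,\partial_y^\beta$, with $c_{a\beta}$ polynomial in its first argument. Applying $P$ to $t^{e+i}g(y)$ shows that $P$ admits $e$ if and only if

$$c_{a\beta}(e+i,y)=0\qquad\text{for all integers }0\le i<-a.\tag{2}$$

In particular, the property persists when we add variables on which $P$ does not depend.

**Lemma 1.** *Suppose that $P$ has order at most $N$ and admits $n$ exponents that are distinct modulo $\mathbb Z$. After the substitution $t=z^n$, its symbol of order $N$ is holomorphic in $(z,y,p_z,p_y)$. If the exponents are $0,\frac1n,\dots,\frac{n-1}n$, then $P$ itself has holomorphic coefficients in $(z,y)$.*

*Proof.* For $a<0$, a nonzero $c_{a\beta}$ has at least $n|a|$ distinct roots by (2). Its contribution to the symbol is therefore a holomorphic multiple of $z^{na}(zp_z)^{n|a|}$, which is holomorphic. In the last case $P$ preserves all holomorphic germs in $(z,y)$, so its coefficients are holomorphic. ∎

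Let a finite group $K$ act on a complex manifold. Suppose that the stabilizer of a point $x$ is generated by an element $s$ of order $n$, acting on local coordinate functions by $z\mapsto\zeta z$, $y\mapsto y$. Fix a small $s$-stable polydisc $U$ around $x$.

A differential-reflection operator on $KU$ has **type** $(c_0,\dots,c_{n-1})$ if each of its $K$-conjugates has on $U$ the form

$$v+\frac{v(z)}z\sum_{j=0}^{n-1}c_js^j+\sum_{g\in K}b_g\,g,$$

where $v$ is a holomorphic vector field and the $b_g$ are holomorphic functions. Define $e_0,\dots,e_{n-1}$ by

$$ne_i=i-\sum_jc_j\zeta^{-ij}.\tag{3}$$

**Lemma 2.** *Let $A$ be $K$-invariant. Suppose that $A$ is a polynomial in operators of type $(c_j)$, or a limit of such polynomials of bounded degree whose coefficients converge locally uniformly off $K\{z=0\}$. Then $\operatorname{Res}A$, written in the coordinates $t=z^n$ and $y$, admits $e_0,\dots,e_{n-1}$.*

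*Proof.* Extend $t$ invariantly to $KU$. Let $N_i$ be the space of expressions $t^{e_i}g$, where $g$ is holomorphic on $KU$ except for a pole of order at most $i$ along the reduced divisor $K\{z=0\}$. The group acts on $g$ only.

An operator of the given type raises the pole order by at most one. The coefficient of $z^{-i-1}$ contains the factor $ne_i-i+\sum_jc_j\zeta^{-ij}=0$. So the operator preserves $N_i$. By Cauchy's formula, the limits in the statement also preserve $N_i$. Since $i<n$, the invariant elements of $N_i$ are $t^{e_i}$ times the holomorphic functions of $(t,y)$. Shrinking $U$ gives the claim for germs. ∎

By Fourier inversion, (3) is an affine bijection between the types with $c_0=0$ and the tuples with $\sum e_i=(n-1)/2$.

## 3. The angular algebra on the null cone

From now on $W$ is of type $F_4$ or $H_4$.

### 3.1 The groups

We use the following groups of unit quaternions and constants.

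| $W$ | $\Gamma$ | $\Gamma'$ | $m$ | $r=6/m$ | $\kappa$ |
|---|---|---|---|---|---|
| $H_4$ | binary icosahedral | $\Gamma$ | 6 | 1 | $k$ |
| $F_4$ | binary octahedral | binary tetrahedral | 3 | 2 | $k_++k_-$ |

The set $\Gamma\subset\mathbb R^4$ is the root system of $W$, normalized to unit length. Let $\chi:\Gamma\to\{\pm1\}$ be the character with kernel $\Gamma'$. The root $a$ has coupling $k_{\chi(a)}$, where $k_+=k$ for $H_4$. Note that $d_2=2m$ and $\gamma=2m(m-1)\kappa$.

Under $V\cong\operatorname{Mat}_2(\mathbb C)\cong\mathbb C^2\otimes\mathbb C^2$, the reflection $s_a(x)=-a\bar xa$ becomes $u\otimes v\mapsto av\otimes a^{-1}u$. The group $W$ is generated by the flip $s_1$ and the maps $a\otimes b$ with $a,b\in\Gamma$ and $\chi(a)=\chi(b)$. Indeed, that group contains all the $s_a$ and has order $|\Gamma||\Gamma'|=|W|$.

The null cone $\mathcal N=\{x\ne0:q(x)=0\}$ consists of the nonzero tensors $u\otimes v$. Its projectivization is $Q=\mathbb P^1\times\mathbb P^1$. The mirror of $s_a$ meets $\mathcal N$ transversally in the irreducible divisor $[u]=a[v]$. Let $\mathcal N_{\rm reg}$ be the complement of the mirrors.

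We use the following classical facts from Klein [Kl].

- The map $\mathbb P^1\to\mathbb P^1/\Gamma'$ has three branch points, with indices $(5,3,2)$ for $H_4$ and $(2,3,3)$ for $F_4$. The first index is $m-1$.
- The fibre over the first branch point is the zero set of a square-free binary form $f$ of degree $2m$, and $f(au)=\chi(a)f(u)$.
- The Hessian $h$ of $f$ is $\Gamma$-invariant, has degree $4m-4$, and is coprime to $f$.
- Up to scalars, the only $\Gamma'$-invariant forms of degree less than $4m$ are $1$, $f$ and $h$.

Thus $F(u\otimes v)=f(u)f(v)$ is a $W$-invariant function on $\mathcal N$, homogeneous of degree $2m$.

### 3.2 The algebra $B$

Let $B$ consist of the operators $\delta(\operatorname{Res}A)\delta^{-1}$, $A\in\mathbf H^W$, that commute with $q$ and $\mathsf L$. They also commute with $\mathsf E$, because $[\mathsf L,q]=4\mathsf E+8$. The operator $\Omega$ is the Casimir element of this $\mathfrak{sl}_2$, so it is a central element of $B$.

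The $M_{ij}$ commute with $q$ and $\Delta_k$ [FH]. For $\Phi\in S^N(\Lambda^2V)^W$, substitute the $M_{ij}$ into $\Phi$ in symmetrized order and put

$$\widehat\Phi=\delta\,(\operatorname{Res}\Phi(M))\,\delta^{-1}\in B.$$

This operator depends polynomially on $k$. Its symbol of order $N$ is $\Phi(m_{ij})$, where $m_{ij}=x_ip_j-x_jp_i$.

Conversely, the principal symbol of an element of $B$ lies in $\mathbb C[x,p]^W$, by the Poincaré–Birkhoff–Witt theorem for $\mathbf H$ [EG]. It Poisson commutes with $q$ and $\sum p_i^2$, so it is $SL_2$-invariant. By the first fundamental theorem of invariant theory it is a polynomial in the $m_{ij}$. Hence the elements of $B$ of order at most $N$ are spanned by the $\widehat\Phi$ with $\deg\Phi\le N$.

An element $b\in B$ commutes with $q$, so it restricts to a differential operator $\bar b$ on $\mathcal N_{\rm reg}$. On the cone put $\lambda=\mathsf E+1$, and let $\varepsilon$ be its symbol. Then $\bar\Omega=\lambda^2$.

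Let $\mathcal R$ be the algebra of dilation-invariant regular functions on $T^*\mathcal N$, graded by degree in the momenta. Let $\mathcal R_0$ be the subalgebra generated by the $m_{ij}$.

**Lemma 3.**

1. *$\mathcal R/\varepsilon\mathcal R=\mathcal O(T^*Q)$ is the algebra of polynomials in $(u,v)$ that are even in $u$ and in $v$. A form of bidegree $(2a,2b)$ has degree $a+b$.*
2. *$\mathcal R=\mathcal R_0\oplus\varepsilon\mathcal R_0$.*
3. *A polynomial in the $m_{ij}$ that vanishes on $T^*\mathcal N$ vanishes on $T^*V$.*

*Proof.* The hypersurface $\varepsilon=0$ modulo dilations is $T^*Q$, so $\mathcal R/\varepsilon\mathcal R$ embeds in $\mathcal O(T^*Q)$. Since $T\mathbb P^1=\mathcal O(2)$, the latter algebra is as described. It is generated by its degree one part $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, which is spanned by the $m_{ij}$. This proves (1).

On the cone $\varepsilon^2=-\sum_{i<j}m_{ij}^2$. Induction on degree therefore gives $\mathcal R=\mathcal R_0+\varepsilon\mathcal R_0$. Under $SL_2\times SL_2$, the degree $N$ part of $\mathcal R_0$ contains only representations $S^{2a}\otimes S^{2b}$ with $a+b\equiv N\pmod 2$. This follows from $S^j(S^2\mathbb C^2)=\bigoplus_iS^{2j-4i}\mathbb C^2$. As $\varepsilon$ is invariant and has degree one, the sum is direct.

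For (3), every 2-plane in $V$ contains a null vector. So every bivector $x\wedge p$ can be written with $x\in\mathcal N$. ∎

It follows that $b\mapsto\bar b$ is injective and preserves order, and that

$$\widetilde B=\bar B\oplus\lambda\bar B$$

is an algebra whose associated graded algebra is $\mathcal R^W$. We call the image of a symbol in $\mathcal R/\varepsilon\mathcal R$ the **reduced symbol**. The map $\tau(\bar a+\lambda\bar b)=\bar a-\lambda\bar b$ is an automorphism of $\widetilde B$ that preserves orders and reduced symbols.

### 3.3 A membership criterion

**Proposition 4.** *Let $P(k)$ be a differential operator with regular coefficients on $\mathcal N_{\rm reg}$, polynomial in $k$, and invariant under $W$ and dilations. Suppose that at a generic point of each mirror it admits the exponents $k_\alpha/2$ and $(1-k_\alpha)/2$ with respect to $t=(\alpha,x)^2$. Then $P(k)\in\widetilde B$ for every $k$.*

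*Proof.* Put $v_{ij}=x_i\partial_j-x_j\partial_i$, which is tangent to $\mathcal N$. Conjugation by $\delta$, treated as a $W$-invariant factor, turns $M_{ij}$ into

$$v_{ij}-\sum_{\alpha\in R_+}k_\alpha\frac{v_{ij}\big((\alpha,x)\big)}{(\alpha,x)}\,s_\alpha .$$

This has type $(0,-k_\alpha)$ at each mirror. By Lemma 2, the restriction of each $\widehat\Phi$ satisfies the hypotheses of the proposition. So does $\lambda$.

Let $N$ be the largest order of $P(k)$. By Lemma 1, for generic $k$ the symbol of order $N$ has no pole on any mirror. It is therefore regular on $T^*\mathcal N$. By interpolation in $k$, it is a polynomial in $k$ with coefficients in $\mathcal R^W$.

By Lemma 3 we can cancel this symbol by subtracting a $\mathbb C[k]$-combination of the restricted operators $\widehat\Phi$ and $\lambda\widehat\Phi$. The difference satisfies the same hypotheses and has smaller order. Induction on $N$ finishes the proof. ∎

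## 4. Commuting operators from an abelian surface

### 4.1 The elliptic system

Let $E$ be the elliptic curve with automorphism group $\mu_6$, and let $X=E\times E$, with linear coordinates $w_1,w_2$. Let $G=G(6,r,2)$ be the group of monomial $2\times2$ matrices whose two nonzero entries lie in $\mu_6$ and have product in $\mu_m$. It is an irreducible complex reflection group. Its basic invariants are

$$P_1=p_1^6+p_2^6,\qquad P_2=(p_1p_2)^m,$$

of degrees $d_1,d_2$. Its reflection hypertori in $X$ are the curves $w_1=\zeta w_2$ for $\zeta\in\mu_6$, and the curves on which one $w_i$ equals a point with nontrivial stabilizer in $\mu_m$.

We use the following result.

**Theorem** ([EFMV, §§2.5–2.7 and Theorem 3.1]). *For each reflection hypertorus $T$, let $s_T$ be the standard generator of its pointwise stabilizer, of order $n_T$. Let $C$ be any $G$-invariant function of the pairs $(T,j)$ with $1\le j<n_T$. For a generic flat line bundle $\mathcal L$ on $X$, consider the elliptic Dunkl operators*

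$$\nabla_v+\sum_{T,j}C(T,j)\,(f^{\mathcal L}_{T,j},v)\,s_T^j,$$

*where $f^{\mathcal L}_{T,j}$ has a simple pole of residue $1$ along $T$ and no other pole. In the classical rational Calogero–Moser Hamiltonian $P_i^c$ of $G$, substitute these operators for the momenta and the parameter of $\mathcal L$ for the position. Here the coupling $c$ is a specified linear function of $C$.*

*The resulting operator is regular at the trivial bundle, and its value there is $G$-invariant. The restrictions $\Lambda_1,\Lambda_2$ of these values to invariant functions are commuting differential operators. They are regular off the hypertori and have principal symbols $P_1,P_2$.*

We record two consequences of this construction.

**(E1)** $\Lambda_i$ is polynomial in $C$, and the coefficient of a monomial of degree $a$ has order at most $d_i-a$. Indeed, by its definition through classical Dunkl operators, $P_i^c$ is homogeneous of degree $d_i$ in the momenta and $c$ jointly. So the assertion holds before the limit, and it passes to the limit by interpolation in $C$.

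**(E2)** At a generic point of $T$, $\Lambda_i$ admits the exponents (3) with $c_0=0$ and $c_j=C(T,j)$. To see this, trivialize $\mathcal L$ by flat sections near the orbit of the point and apply Lemma 2. We may therefore prescribe any $n_T$ exponents with sum $(n_T-1)/2$ on each orbit of hypertori. If $C(T,\cdot)=0$, then $\Lambda_i$ has no pole along $T$, by Lemma 1.

Introduce a complex parameter $\nu$. Put $k_\zeta=k_\pm$ when $\zeta^m=\pm1$. Choose $C$, affine in $(k,\nu)$, as follows.

- On $w_1=\zeta w_2$, prescribe the exponents $k_\zeta/2$ and $(1-k_\zeta)/2$.
- On $w_i=0$, prescribe the exponents
$$e_j=\frac{j-\nu/(2m)}{m-1}\quad(0\le j\le m-2),\qquad e_{m-1}=\frac12+\frac{\nu}{2m}.\tag{4}$$
Their sum is $(m-1)/2$, as required.
- On all other hypertori, set $C=0$.

Write $\Lambda_i(k,\nu)$ for the resulting operators.

### 4.2 Transfer to the cone

The map $E\to E/\mu_m$ has three branch points, with indices $(6,3,2)$ for $m=6$ and $(3,3,3)$ for $m=3$. The first is the image of $0$. Identify the rational curves $E/\mu_m$ and $\mathbb P^1/\Gamma'$ by matching their branch points in order, and call the result $\Sigma$. The two coverings of $\Sigma$ have the same ramification indices everywhere except over the first point, where the indices are $m$ and $m-1$.

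For $F_4$, both $-1\in\mu_6$ and $\Gamma/\Gamma'$ induce the involution of $\Sigma$ that fixes the first branch point and exchanges the other two. Choose a coordinate $\xi$ on $\Sigma$ that vanishes at the first branch point and, for $F_4$, is odd under this involution.

Then $G$ and $W$ induce the same group on $\Sigma\times\Sigma$. It is generated by the swap and, for $F_4$, by $(\xi_1,\xi_2)\mapsto(-\xi_1,-\xi_2)$. Hence

$$X/G=Q/W.\tag{5}$$

The preimage of $\xi_1=\pm\xi_2$ in $Q$ is the union of the mirrors with $\chi(a)=\pm1$. Its preimage in $X$ is the union of the curves $w_1=\zeta w_2$ with $\zeta^m=\pm1$. For $H_4$ only the plus sign is used.

Rational differential operators extend uniquely along finite extensions of function fields. By (5), we may therefore regard $\Lambda_1(k,\nu)$ and $\Lambda_2(k,\nu)$ as commuting $W$-invariant rational differential operators on $Q$.

Lift each rational vector field on $Q$ to the vector field on $\mathcal N$ that kills $F$. This lifting respects brackets and the action of $W$, and the lifts commute with $\mathsf E$. Lift $\Lambda_i$ in this way and replace $\nu$ by $\mathsf E$. We obtain commuting operators $K_1,K_2$ on $\mathcal N$ with

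$$K_i\big(F^{\nu/(2m)}\psi\big)=F^{\nu/(2m)}\Lambda_i(k,\nu)\psi\tag{6}$$

for all $\nu$ and all local functions $\psi$ on $Q$. They are polynomial in $k$ and invariant under $W$ and dilations. By (E1), $K_i$ has order at most $d_i$.

**Proposition 5.** *$K_1,K_2\in\widetilde B$. Up to nonzero constant factors, their reduced symbols are*

$$\varphi_1=f(u)^r+f(v)^r,\qquad\varphi_2=f(u)f(v).$$

*Proof.* We check the hypotheses of Proposition 4.

*Away from $F=0$ and the mirrors.* Here $Q$ and $X$ are locally isomorphic over $\Sigma\times\Sigma$, because their ramification indices agree. The corresponding point of $X$ lies only on hypertori with $C=0$. By (E2), $K_i$ is regular there.

*At a generic point of $F=0$.* By symmetry assume $f(u)=0$. Take coordinates $(z,y)$ on $Q$ with $\xi_1=z^{m-1}$ and $y=\xi_2-\text{const}$. Let $\varrho$ be a linear form on $V$ that does not vanish at the point. Then $F=\varrho^{2m}z\cdot(\text{unit})$, so

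$$\varrho^\nu\,\mathbb C\{z,y\}=F^{\nu/(2m)}\,z^{-\nu/(2m)}\,\mathbb C\{z,y\}=F^{\nu/(2m)}\bigoplus_{j=0}^{m-2}\xi_1^{\,e_j}\,\mathbb C\{\xi_1,y\}.$$

On $X$, the function $\xi_1$ is $w_1^m$ times a unit. By (4) and (6), $K_i$ preserves each summand. Thus it preserves $\varrho^\nu\mathbb C\{z,y\}$ for every $\nu$.

Write $K_i=\sum_a\mathsf E^aA_a(z,y,\partial_z,\partial_y)$ in the coordinates $(\varrho,z,y)$. We have shown that $\sum\nu^aA_a$ has holomorphic coefficients for every $\nu$. Hence each $A_a$ does. So $K_i$ has no polar divisor in $\mathcal N_{\rm reg}$, and it is regular there.

*At a generic point of a mirror.* Both maps to $\Sigma\times\Sigma$ are local isomorphisms. Both identify the relevant reflection with $(\xi_1,\xi_2)\mapsto\pm(\xi_2,\xi_1)$. The prescribed exponents do not depend on $\nu$, so every coefficient of $\Lambda_i$ as a polynomial in $\nu$ admits them. Taking $F$ as the additional coordinate on $\mathcal N$, we see from (2) that $K_i$ admits them too.

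Proposition 4 now gives $K_i\in\widetilde B$.

By (E1), the reduced symbol of $K_i$ is the transfer of $P_i$ to $Q$. The tensor $(\partial_w)^m$ descends to $\Sigma$ and pulls back to $\mathbb P^1$. It is regular and nonzero away from $f=0$. Near a zero of $f$ it is a unit times $\xi^{-1}(\xi\partial_\xi)^m$, hence a unit times $z(\partial_z)^m$. It is therefore a nonzero multiple of $f\in H^0(\mathbb P^1,T^{\otimes m})$. This gives the stated symbols. ∎

## 5. Proof of (a), (b) and the Corollary

It remains to pass from $\widetilde B$ to $B$ and to obtain self-adjoint operators. Both steps follow from a uniqueness statement.

First we normalize $f$. The antilinear ring automorphism of $\mathcal R_0$ with $m_{ij}\mapsto-m_{ij}$ induces an involution of $\mathcal R_0/\varepsilon^2\mathcal R_0=\mathcal R/\varepsilon\mathcal R$. This involution commutes with the real group $O(4)$. It preserves the line $\mathbb Cf(u)$, which is the space of $\Gamma'\times SU(2)$-invariants of degree $m$. Scale $f$ so that $f(u)$ is fixed. Then $f(v)$, $\varphi_1$ and $\varphi_2$ are fixed as well.

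Call a pair of commuting elements of $\widetilde B$ **good** if they have orders $d_1,d_2$ and reduced symbols $\varphi_1,\varphi_2$. After rescaling, $(K_1,K_2)$ is good.

**Lemma 6.** *All good pairs generate the same algebra $\mathcal K$ over $\mathbb C[\lambda]$.*

*Proof.* Put $\eta=h(u)+h(v)$. By §3.1, the part of $(\mathcal R/\varepsilon\mathcal R)^W$ of degree less than $d_2$ has the following basis:

- for $H_4$: $1,\varphi_1,\eta$, of degrees $0,6,10$;
- for $F_4$: $1,\eta$, of degrees $0,4$.

Choose $Z\in\widetilde B$ of order $\deg\eta$ with reduced symbol $\eta$. Let $(K_1',K_2')$ be good. The reduced symbol of $K_i'-K_i$ in degree $d_i$ vanishes. By induction on order, $K_i'-K_i$ is a $\mathbb C[\lambda]$-combination of those of $1,K_1,Z$ that have order less than $d_i$.

The Poisson bracket of symbols induces the usual bracket on $T^*Q$. On $T^*\mathbb P^1$, the bracket $g=\{f,h\}$ is a nonzero multiple of the Jacobian of $f$ and $h$. It is nonzero because $f$ and $h$ are coprime.

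For $H_4$ we have $K_1'=K_1+a_0$ and $K_2'=K_2+b_0+b_1K_1+bZ$, with coefficients in $\mathbb C[\lambda]$. Commutativity gives $b[K_1,Z]=0$. Since $\{\varphi_1,\eta\}=g(u)+g(v)\ne0$, we get $b=0$.

For $F_4$ we have $K_1'=K_1+a_0+aZ$ and $K_2'=K_2+b_0+bZ$. Commutativity gives $b[K_1,Z]=a[K_2,Z]$. Suppose $(a,b)\ne(0,0)$, and let $d$ be the larger of their degrees in $\lambda$. Take symbols of order $9+d$, divide by $\varepsilon^d$, and reduce modulo $\varepsilon$. This gives a nontrivial linear relation between

$$\{\varphi_1,\eta\}=2f(u)g(u)+2f(v)g(v)\qquad\text{and}\qquad\{\varphi_2,\eta\}=g(u)f(v)+f(u)g(v).$$

Comparing bidegrees shows that there is no such relation. Hence $a=b=0$. ∎

**Proof of (a).** The pair $(\tau K_1,\tau K_2)$ is good, so it lies in the commutative algebra $\mathcal K$. Hence the elements $\frac12(K_i+\tau K_i)$ form a good pair in $\bar B$. Let $I_1,I_2\in B$ be their preimages. They commute because restriction to the cone is injective. By the definition of $B$ they commute with $q$ and $\mathsf L$, so both quadruples are commutative.

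The functions $\varphi_1,\varphi_2$ are algebraically independent, and the symbol of $\bar\Omega$ is $\varepsilon^2$. So the symbols of $\Omega,I_1,I_2$ are algebraically independent. They are invariant under the connected group $SL_2$, so every polynomial algebraic over them is also invariant. Neither $\sum p_i^2$ nor $\sum x_ip_i$ is invariant, which proves independence for both quadruples.

Finally, $\Omega,I_1,I_2$ commute with $q$ and $\mathsf E$, so they are operators on the sphere. ∎

**Proof of (b).** Direct substitution gives $\rho(M_{ij})=M_{ij}$. By (1), $\sigma$ commutes with $\delta^{-1}B\delta$ on invariant polynomials. Also $B$ commutes with $e^{-q/2}$. This handles $\Omega,I_1,I_2$.

For the first entry, $\delta^{-1}(\mathsf E+2)\delta=\mathsf E+\gamma+2=\frac12\sum(x_iD_i+D_ix_i)$. Its image under $\rho$ is $\mathsf E+\gamma+2-\frac12\Delta_k$, which acts on invariants as $\phi^{-1}\mathsf H\phi$.

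Now let $k\ge0$. By [D] (see also [R]), the Hermitian form $\langle g,g'\rangle=(g(D)\bar g')(0)$ is positive definite and satisfies $x_i^*=D_i$. Moreover, $\sigma$ carries it to a positive multiple of the $L^2$ product with weight $|\delta|^2e^{-q}$.

We have $M_{ij}^*=-M_{ij}$. So taking adjoints on $\mathbb C[V]^W$ defines an order-preserving antilinear anti-automorphism of $B$. It acts on reduced symbols by the involution used to normalize $f$. Hence $I_1^*,I_2^*$ restrict to a good pair.

By Lemma 6 we may replace $I_i$ by $\frac12(I_i+I_i^*)$. The four commuting operators $\delta^{-1}\mathcal J\delta$ are then self-adjoint on each homogeneous component of $\mathbb C[V]^W$. The spectral theorem gives the required basis. ∎

**Proof of the Corollary.** Integrability is preserved under products, and the classical types are covered by [K]. In dimension $n$, the operator $(\mathsf E+n/2-1)^2-q\mathsf L$ commutes with $\mathsf H$, which settles the dihedral groups.

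For $H_3$, add $\widehat\Phi$, where $\Phi$ is the basic icosahedral invariant of degree 6 on $\Lambda^2V\cong V\otimes\det$. The symbols $|x\times p|^2$ and $\Phi(x\times p)$ are algebraically independent, and $\sum p_i^2$ is independent of them as above. The remaining types $F_4$ and $H_4$ are part (a). ∎

## 6. Proof of (c)

### Step 1. Reduction to germs on $X$

For $k\ge0$ we have the harmonic decomposition [DX]

$$\mathbb C[V]^W=\bigoplus_{a,\ell}q^a\operatorname{Harm}_\ell,$$

where $\operatorname{Harm}_\ell$ is the space of invariants of degree $\ell$ killed by $\Delta_k$. On $\delta q^a\operatorname{Harm}_\ell$, the operators $\mathsf E$ and $\Omega$ act by $2a+\ell+\gamma$ and $(\ell+\gamma+1)^2$. These values determine $a$ and $\ell$.

It therefore suffices to show that a joint eigenspace $\mathcal Y\subset\operatorname{Harm}_\ell$ of $\delta^{-1}I_1\delta$ and $\delta^{-1}I_2\delta$ has dimension one. Here $\ell$ is even because $-1\in W$. Restriction to $\mathcal N$ is injective on $\mathcal Y$.

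Put $\nu=\ell+\gamma$. By Lemma 6, $K_i\in\mathbb C[\lambda,\bar I_1,\bar I_2]$. By (6), the functions

$$\psi_Y=F^{-\nu/(2m)}\,\delta\,Y\qquad(Y\in\mathcal Y)$$

are joint eigenfunctions of $\Lambda_1(k,\nu)$ and $\Lambda_2(k,\nu)$, with eigenvalues independent of $Y$.

Choose a basis of $\mathbb C^2$ in which $f(1,0)=0$ and the stabilizer of this zero in $\Gamma$ is diagonal. Put $u=(1,z_1)$ and $v=(1,z_2)$. Let $W_0\subset W$ be the stabilizer of the point $z_1=z_2=0$ of $Q$. By (5),

$$\mathbb C\{z_1,z_2\}^{W_0}=\mathbb C\{w_1,w_2\}^G.$$

The product of the four coordinates of $u$ and $v$ is $W_0$-invariant. So $Y/(z_1z_2)^{\ell/2}$ is a $W_0$-invariant function on $Q$. In particular, all exponents of $z_1$ and $z_2$ in $Y$ are congruent to $\ell/2$ modulo $m-1$. Let $j_0\in\{0,\dots,m-2\}$ be this residue. Since $(z_1z_2)^{m-1}$ is invariant, $Y/(z_1z_2)^{j_0}$ is holomorphic and invariant.

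Near the chosen point, the following equalities hold up to units:

$$F\sim z_1z_2,\qquad (z_1z_2)^{m-1}\sim\xi_1\xi_2\sim(w_1w_2)^m,\qquad\prod_{\alpha\in R_+,\ \chi(\alpha)=\pm1}(\alpha,x)\sim\xi_1\mp\xi_2\sim w_1^m\mp w_2^m.$$

Each unit is semi-invariant and nonzero at the fixed point, so it is invariant. Consequently

$$\psi_Y=\delta_0\,g_Y,\qquad\delta_0=(w_1w_2)^{me_{j_0}}\prod_{\zeta\in\mu_6}(w_1-\zeta w_2)^{k_\zeta},\qquad g_Y\in\mathbb C\{w_1,w_2\}^G.$$

The map $Y\mapsto g_Y$ is linear and injective. We will prove that $g_Y(0)\ne0$ whenever $Y\ne0$, which implies $\dim\mathcal Y=1$.

### Step 2. The lowest-degree part of the operators

The operator $\delta_0^{-1}\Lambda_i\delta_0$ admits the exponents $0$ and $\frac12-k_\zeta$ on $w_1=\zeta w_2$. On each coordinate axis it admits the numbers $e_j-e_{j_0}$. List these as $e'_0=0,e'_1,\dots,e'_{m-1}$.

Let $\pi_j$ be the projection onto monomials whose $w_1$-exponent is congruent to $-j$ modulo $m$. Let $s_\zeta$ be the substitution $(w_1,w_2)\mapsto(\zeta w_2,\zeta^{-1}w_1)$. Put

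$$T_1=\partial_{w_1}+\frac1{w_1}\sum_{j=1}^{m-1}(j-me'_j)\,\pi_j+\sum_{\zeta\in\mu_6}\frac{k_\zeta}{w_1-\zeta w_2}(1-s_\zeta),$$

and define $T_2$ by exchanging the variables. These are the Dunkl operators of $G$. They commute, are $G$-equivariant, and preserve polynomials [DO]. By Lemma 2, $\operatorname{Res}P_i(T)$ admits the exponents just listed.

The difference $\delta_0^{-1}\Lambda_i\delta_0-\operatorname{Res}P_i(T)$ has order less than $d_i$. Expand it at $w=0$ into components that are homogeneous under dilation of $w$. By (2), each component admits the same exponents.

For the moment keep $j_0$ fixed and let $(k,\nu)$ be generic. By Lemma 1, the principal symbol of each component has no poles, so it is a polynomial. A nonzero component therefore lowers degree by less than $d_i$. The components are polynomial in $(k,\nu)$, so this conclusion holds for all parameters.

Let $g_0$ be the lowest homogeneous term of a nonzero $g_Y$. Comparing lowest terms in the eigenvalue equations now gives

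$$P_1(T)g_0=P_2(T)g_0=0.\tag{7}$$

### Step 3. Absence of singular polynomials

We claim that no nonzero homogeneous polynomial $g$ of positive degree satisfies $T_1g=T_2g=0$.

Suppose one does. Let $a$ be the largest exponent of either variable in $g$, and put $b=\deg g-a\le a$. Write $a=mp-j$ with $p\ge1$ and $0\le j<m$. The first two terms of $T_1$ send $w_1^a$ to $m(p-e'_j)w_1^{a-1}$.

If $a=b$, then $g$ is a multiple of $(w_1w_2)^a$, and we get $e'_j=p$.

If $a>b$, let $A$ and $A'$ be the coefficients of $w_1^aw_2^b$ and $w_1^bw_2^a$ in $g$. Put $c=\sum_\zeta k_\zeta\zeta^{a-b}$, and note that $\sum_\zeta k_\zeta=m\kappa$. The coefficients of $w_1^{a-1}w_2^b$ in $T_1g$ and of $w_1^bw_2^{a-1}$ in $T_2g$ give

$$m(p-e'_j+\kappa)A=cA',\qquad m(p-e'_j+\kappa)A'=cA.$$

Since $(A,A')\neq(0,0)$, we get $e'_j=p+\kappa\pm c/m$.

In both cases $e'_j=p+\omega$, where

$$\omega\in\{0,\,k,\,2k\}\ \text{ for }H_4,\qquad\omega\in\{0,\,\kappa,\,2\kappa,\,2k_+,\,2k_-\}\ \text{ for }F_4.$$

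In particular $e'_j\ge1$. By (4), all the numbers $e'_j$ have absolute value less than $1$, except possibly

$$e_{m-1}-e_{j_0}=\frac12+\frac{\ell/2-j_0}{m-1}+\frac{\gamma}{2(m-1)}\ \in\ \frac12+m\kappa+\mathbb Z.$$

Hence $m\kappa-\omega\in\frac12+\mathbb Z$. The numbers $m\kappa-\omega$ are exactly those listed in (c), so this contradicts the hypothesis and proves the claim.

### Step 4. Conclusion

Suppose that $g_0$ has degree $d>0$. Applying Step 3 repeatedly gives a monomial $P$ of degree $d$ such that $P(T)g_0$ is a nonzero constant. Since $g_0$ is invariant, we may replace $P$ by its $G$-average without changing this constant. That average lies in the ideal $(P_1,P_2)$, which contradicts (7).

So $g_Y(0)\ne0$, and the joint spectrum is simple. ∎

## References

- [ACL] P. Argyres, O. Chalykh, Y. Lü, *Complex crystallographic reflection groups and Seiberg–Witten integrable systems: rank 1 case*, arXiv:2309.12760.
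- [BC] Yu. Berest, O. Chalykh, *Deformed Calogero–Moser operators and ideals of rational Cherednik algebras*, arXiv:2002.08691.
- [BF] T. H. Baker, P. J. Forrester, *The Calogero–Sutherland model and polynomials with prescribed symmetry*, arXiv:solv-int/9609010.
- [BLT] K. Boreskov, J. C. López Vieyra, A. Turbiner, *Solvability of the $F_4$ integrable system*, arXiv:hep-th/0108021.
- [D] C. F. Dunkl, *Integral kernels with reflection group invariance*, Canad. J. Math. 43 (1991).
- [DO] C. F. Dunkl, E. M. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003).
- [DX] C. F. Dunkl, Y. Xu, *Orthogonal Polynomials of Several Variables*, Cambridge University Press.
- [E] P. Etingof, *Cherednik and Hecke algebras of varieties with a finite group action*, Mosc. Math. J. 17 (2017).
- [EFMV] P. Etingof, G. Felder, X. Ma, A. Veselov, *On elliptic Calogero–Moser systems for complex crystallographic reflection groups*, J. Algebra 329 (2011), arXiv:1003.4689.
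- [EG] P. Etingof, V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).
- [FH] M. Feigin, T. Hakobyan, *On Dunkl angular momenta algebra*, JHEP 11 (2015) 107, arXiv:1409.2480.
- [FHV] M. Feigin, M. Hallnäs, A. Veselov, *Quasi-invariant Hermite polynomials and Lassalle–Nekrasov correspondence*, arXiv:2008.06010.
- [GT] M. García, A. Turbiner, *The quantum $H_4$ integrable system*, arXiv:1011.2127.
- [K] S. Kakei, *Intertwining operators for a degenerate double affine Hecke algebra and multivariable orthogonal polynomials*, arXiv:q-alg/9706019.
- [Kl] F. Klein, *Lectures on the Icosahedron*, Part I, Chapter II.
- [KPS] S. Khastgir, A. Pocklington, R. Sasaki, *Quantum Calogero–Moser models: integrability for all root systems*, arXiv:hep-th/0005277.
- [R] M. Rösler, *Generalized Hermite polynomials and the heat equation for Dunkl operators*, Comm. Math. Phys. 192 (1998).
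- [vD] J. F. van Diejen, *Confluent hypergeometric orthogonal polynomials related to the rational quantum Calogero system with harmonic confinement*, arXiv:q-alg/9609032.
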